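\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Minkowski's inhomogeneous theorem with nearly coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For irrational $\alpha$ and real $\gamma$, consider the integer solutions of
\[
|q\alpha-p-\gamma|\le L/q .
\]
Jitomirskaya and Liu showed that no constant $L$ guarantees infinitely many coprime solutions. We prove that for $L\ge 18$ there are always infinitely many solutions with $\gcd(p,q)\le q^{C/L}$, and that the exponent is optimal up to a factor $\log L$. We also determine exactly for which $\alpha$ one can take $L$ bounded and $\gcd(p,q)=q^{o(1)}$ for every $\gamma$. These include all algebraic irrationals. Assuming a case of Vojta's conjecture, we remove the logarithmic gap for all but finitely many $\gamma$.
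\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be irrational and $\gamma$ real. By classical theorems of Chebyshev and Minkowski, the inequality
\begin{equation}\label{main}
|q\alpha-p-\gamma|\le \frac{L}{q},\qquad (q,p)\in\Z^2,\quad q\ge1,
\end{equation}
has infinitely many solutions when $L$ is a suitable absolute constant. The coprime problem asks for solutions with $\gcd(p,q)=1$.

Chalk and Erd\H{o}s \cite{CE}, using a result of Erd\H{o}s \cite{Er}, found infinitely many coprime solutions with $L=C(\log q/\log\log q)^2$; see also \cite{Ha}. Laurent and Nogueira \cite{LN} asked whether a constant $L$ suffices. Jitomirskaya and Liu \cite{JL} proved that no absolute constant does, and Moshchevitin \cite{Mo} made their counterexample quantitative.

This leaves the question of how large a common factor one must accept for a given $L$. We measure it by
\[
\theta(\alpha,\gamma,L)=\liminf\frac{\log\gcd(p,q)}{\log q},
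\]
where $q\to\infty$ along the solutions of \eqref{main}. The divisibility argument behind \cite{Er,CE} works in a square of side about $\sqrt L$ and gives $\theta\ll L^{-1/2}$ (see Lemma \ref{line}). This square root is the source of the exponent $2$ in the Chalk--Erd\H{o}s theorem. Our first result removes it, for all $\alpha$ and $\gamma$, and for $L$ up to a power of $\log q$.

\begin{theorem}\label{thmupper}
There is an absolute constant $C$ with the following property. Let $L(x)$ be non-decreasing, with $18\le L(x)\le(\log x)^{1/7}$ and $L(x^2)\le 2L(x)$ for large $x$. Then for every irrational $\alpha$ and every real $\gamma$ there are infinitely many $(q,p)\in\Z^2$, $q\geq 1$, with
\[
|q\alpha-p-\gamma|\le \frac{L(q)}{q},\qquad \gcd(p,q)\le q^{C/L(q)} .
\]
In particular, $\theta(\alpha,\gamma,L)\le C/L$ for every constant $L\ge18$.
\end{theorem}

The second result shows that this power of $L$ is the right one, and identifies the $\alpha$ responsible for it. Let $p_k/q_k$ be the convergents of $\alpha$. We say that $\alpha$ has \emph{doubly exponential type} if there is an integer $r\ge1$ such that
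\begin{equation}\label{type}
q_{k+1}\le q_k^{\,r}\quad\text{and}\quad q_{k+r}\ge q_k^2\qquad\text{for all large }k .
\end{equation}

\begin{theorem}\label{thmdich}
Let $\alpha$ be irrational.
\begin{enumerate}
\item[(i)] If $\alpha$ does not have doubly exponential type, then $\theta(\alpha,\gamma,18)=0$ for every real $\gamma$.
\item[(ii)] If $\alpha$ has doubly exponential type, there is $c=c(\alpha)>0$ such that, for each $L\ge18$, uncountably many $\gamma$ satisfy
\[
\theta(\alpha,\gamma,L)\ge\frac{c}{L\log L}.
\]
Moreover, uncountably many $\gamma$ satisfy $\theta(\alpha,\gamma,L)>0$ for all $L\ge 18$ at once.
\end{enumerate}
\end{theorem}

Thus the question of Laurent and Nogueira has a positive answer up to a common factor $q^{o(1)}$ precisely when \eqref{type} fails. When \eqref{type} holds, the failure is much stronger than in \cite{JL,Mo}: for suitable $\gamma$, every large solution has a common factor as large as a fixed power of $q$.

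Both theorems are unconditional. The remaining factor $\log L$ is governed by the following statement, in which the gcd of a vector is that of its coordinates.

\medskip
\noindent\textbf{(V)} \emph{For every finite $S\subset\Z^2$ there is a non-zero $F\in\Z[x,y]$ such that}
\[
\sum_{s\in S}\log\gcd(z+s)\le4\log|z|\qquad\text{for all }z\in\Z^2\text{ with }F(z)\ne0 .
\]

This follows from Vojta's main conjecture for the blow-up of $\mathbb P^2$ at $-S$, through Silverman's interpretation of gcds as heights \cite{Si}. A proof of Vojta's conjecture has just been announced \cite{OA}. We have not checked it, so we keep (V) as a hypothesis, used only in the next theorem.

\begin{theorem}\label{thmvojta}
Assume \textup{(V)}. There is an absolute constant $C$ such that, for every irrational $\alpha$ and every $L\ge18$,
\[
\theta(\alpha,\gamma,L)\le\frac{C}{L\log L}
\]
for all but finitely many $\gamma$. The number of exceptions is bounded in terms of $L$ alone.
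\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem \ref{thmdich}(i) applies whenever $\log q_{k+1}/\log q_k\to1$. This covers almost every $\alpha$ and, by Roth's theorem, every algebraic irrational. It also applies to every Liouville number.
\item If $\alpha$ has bounded partial quotients, Proposition \ref{regular} with $D\asymp T^{1/6}$ gives infinitely many solutions with $L=18$ and $\log\gcd(p,q)\ll_\alpha(\log q)^{5/6}$.
\item Our method does not reach $\gcd(p,q)=1$. We do not improve the Chalk--Erd\H{o}s bound for strictly coprime solutions.
\end{itemize}
\end{remark}

The upper bounds use many convergents at once. Solutions attached to nearby convergents are close together compared with their distance from the origin. An interpolation determinant, in the spirit of Bombieri and Pila \cite{BP}, then bounds the product of their gcds, unless they all lie on a curve of low degree. Most of the work goes into this alternative, which really occurs. For the golden ratio and $\gamma=1$, the Fibonacci solutions $(F_{2n},F_{2n+1}-1)$ lie on a conic through the origin and have gcd of order $\sqrt q$. The lower bound develops the Chinese remainder constructions of \cite{Er,JL,Mo} so that they apply to a prescribed $\alpha$.

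Section 2 contains the gcd estimates. Theorem \ref{thmupper} is proved in \S3, the two parts of Theorem \ref{thmdich} in \S4 and \S5, and Theorem \ref{thmvojta} in \S6.

We write $a_k$ for the partial quotients of $\alpha$, and put
\[
v_k=(q_k,p_k),\qquad \delta_k=q_k\alpha-p_k,\qquad t_k=\log q_k .
\]
For $w=(q,p)\in\Z^2$, let $q(w)=q$, $\eta(w)=q\alpha-p-\gamma$ and $g(w)=\gcd(p,q)$. The norm of a vector is the maximum norm, and $\|F\|$ is the largest absolute value of a coefficient of a polynomial $F$. A curve of degree at most $D$ is the zero set of a non-zero complex polynomial of degree at most $D$. Implied constants are absolute unless stated otherwise.

\section{Common divisors of nearby solutions}

If $\gamma=0$, the convergents are coprime solutions of \eqref{main} with $L=1$. We therefore assume $\gamma\ne0$ in all proofs of upper bounds. We will use $q_{k+2}\ge2q_k$ and
\begin{equation}\label{cf}
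\frac1{q_k+q_{k+1}}<|\delta_k|<\frac1{q_{k+1}},\qquad q_k\delta_{k-1}-q_{k-1}\delta_k=(-1)^{k-1}.
\end{equation}
For $w=(q,p)$, define
\begin{equation}\label{u}
X_k(w)=p_kq-q_kp,\qquad u_k(w)=X_k(w)-\gamma q_k=q_k\eta(w)-q\delta_k .
\end{equation}
The map $\Phi_k=(X_k,X_{k-1})$ is an automorphism of $\Z^2$, so it preserves gcds.

Fix an integer nearest to $\gamma q_k$. The integer points at which $X_k$ takes this value form a coset of $\Z v_k$. For $j\ge1$, let $w_{k,j}$ be the one with $jq_k\le q<(j+1)q_k$. By \eqref{u},
\begin{equation}\label{error}
|\eta(w_{k,j})|\le\frac1{q_k}\Big(\frac12+(j+1)\frac{q_k}{q_{k+1}}\Big).
\end{equation}
The first lemma is a form of the divisibility argument of Erd\H{o}s.

\begin{lemma}\label{line}
Suppose $|\gamma|q_k\ge1$. For every $N\ge1$ there is $1\le j\le N$ with
\[
g(w_{k,j})\le N(|\gamma|q_k+1)^{1/N}.
\]
\end{lemma}

\begin{proof}
Each $g_j=g(w_{k,j})$ divides the non-zero integer $X=X_k(w_{k,1})$. Since $v_k$ is primitive, $\gcd(g_i,g_j)$ divides $i-j$. Given a prime, choose $i$ for which $g_i$ is divisible by its highest power. Its exponent in $\prod_{j\ne i}g_j$ is at most its exponent in $\prod_{j\ne i}|i-j|$, and this last product divides $(N-1)!$. Hence $g_1\cdots g_N$ divides $(N-1)!\,X$.
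\end{proof}

Let $B_l=\{w_{l,1},w_{l,2},w_{l,3}\}$. These three points are collinear, and by \eqref{error} they satisfy
\begin{equation}\label{block}
q_l\le q<4q_l,\qquad |\eta|\le\frac{9}{2q_l},\qquad q|\eta|\le18 .
\end{equation}
For an interval $I$, let $W(I)$ be the union of the blocks $B_l$ with $t_l\in I$. We use the affine coordinates
\[
z_k(w)=\Phi_k(w)-o_k,\qquad o_k=(\lfloor\gamma q_k\rfloor,\lfloor\gamma q_{k-1}\rfloor).
\]
In these coordinates the origin is the point $-o_k$. From \eqref{u} and \eqref{block},
\begin{equation}\label{frame}
z_k(w)\equiv-o_k \pmod{g(w)},\qquad |z_k(w)|\le10e^{|t_k-t_l|}\qquad(w\in B_l).
\end{equation}

\begin{lemma}\label{cramer}
Let $H\ge1$, let $S\subset\Z^2\cap[-H,H]^2$, and let $N=(D+1)(D+2)/2$. The space of polynomials of degree at most $D$ vanishing on $S$ has a basis of integer polynomials with $\|F\|\le N!\,H^{DN}$.
\end{lemma}

\begin{proof}
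Apply Cramer's rule to a maximal independent set of the equations $F(s)=0$.
\end{proof}

\begin{lemma}\label{det}
Let $D\ge4$ be an integer and $I=[T,T+R]$, where $1\le R\le T/D^2$ and $T$ is large in terms of $\gamma$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $W(I)$ is not contained in a curve of degree at most $D$;
\item[(b)] at least $D/2$ points of $W(I)$ lie on a curve of degree at most $2$ that misses the origin.
\end{enumerate}
Then $\log g(w)\ll T/D$ for some $w\in W(I)$.
\end{lemma}

\begin{proof}
Choose $k$ with $t_k\in I$ and use the coordinates $z_k$. The points of $W(I)$ have norm at most $H=10e^R$, and $0\le\log|o_k|\le3T$.

(a) Evaluations at points of $W(I)$ span the dual of the $N$-dimensional space of polynomials of degree at most $D$. So evaluation at $-o_k$ can be completed to a basis by evaluations at $N-1$ points $w_i\in W(I)$. The determinant of the monomials at these $N$ points is a non-zero integer. Subtract the row of $-o_k$ from the other rows. By \eqref{frame}, the row of $w_i$ becomes divisible by $g(w_i)$. Thus
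\[
\prod_{i=1}^{N-1}g(w_i)\le N!\,|o_k|^DH^{D(N-1)}.
\]
Since $N-1\ge D^2/2$, some $i$ has $\log g(w_i)\ll T/D+DR\ll T/D$.

(b) Take $n=\lceil D/2\rceil$ of the points, say $w_1,\dots,w_n$. By Lemma \ref{cramer}, some integer polynomial $F$ of degree at most $2$, with $\|F\|\le720H^{12}$, vanishes at them but not at $-o_k$. Each $g(w_i)$ divides $F(-o_k)$. For $i\ne j$, the number $\gcd(g(w_i),g(w_j))$ divides $z_k(w_i)-z_k(w_j)$, so it is at most $2H$. Hence
\[
\prod_{i=1}^ng(w_i)\le|F(-o_k)|\,(2H)^{n^2},
\]
and again some $i$ has $\log g(w_i)\ll T/D+DR\ll T/D$.
\end{proof}

Call a closed interval of length $R$ \emph{$D$-regular} if $R\ge100D^4$ and each of its closed subintervals of length $R/(100D^4)$ contains some $t_l$. The next proposition is the main estimate.

\begin{proposition}\label{regular}
Let $D\ge4$ be an integer and let $I=[T,T+R]$ be $D$-regular, where $R\le T/D^2$ and $T$ is large in terms of $\gamma$. Then $\log g(w)\ll T/D$ for some $w\in W(I)$.
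\end{proposition}

\begin{proof}
We assume that both (a) and (b) of Lemma \ref{det} fail, and derive a contradiction. Put
\[
G=\frac{R}{100D^4}\ge1,\qquad \Delta=\frac{R}{9D},\qquad\rho=\exp(8-11D^2G).
\]

\textbf{Claim 1:} There are an interval $J\subset I$ of length $\Delta$ and at most $D$ complex numbers $\zeta$ such that, for every $w\in W(I)$ with $\log q\in J$, the product $q\eta$ is within $\rho$ of one of them.

As (a) fails, a non-zero polynomial in $(q,\eta)$ of degree at most $D$ vanishes on $W(I)$. Write it as
\[
\sum_{m=-D}^Dq^mf_m(q\eta),\qquad\deg f_m\le D .
\]
The maximum of the functions $\log\|f_m\|+mt$, taken over $f_m\ne0$, has at most $2D+1$ linear pieces. So one index $m_0$ attains the maximum throughout a subinterval of $I$ of length $3\Delta$. Let $J$ be its middle third, and let $f=f_{m_0}$. The slopes are distinct integers, so on $J$ the function with index $m_0$ exceeds all the others by at least $\Delta$. If $w\in W(I)$, $\log q\in J$ and $z=q\eta$, then $|z|\le18$ and
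\[
|f(z)|\le2D(D+1)18^De^{-\Delta}\|f\| .
\]
Write $f(z)=c\prod_\zeta(z-\zeta)$. We have $\|f\|\le|c|\prod_\zeta(1+|\zeta|)$ and $1+|\zeta|\le20\max(1,|z-\zeta|)$. Therefore
\[
\prod_\zeta\min(1,|z-\zeta|)\le2D(D+1)360^De^{-\Delta}\le e^{8D-\Delta}\le\rho^D .
\]
There are at most $D$ factors and $\rho<1$. This proves Claim 1.

Let $\tau$ be the left endpoint of $J$, and let $\sigma=3D^2G\le\Delta$. By regularity, for $1\le i\le D^2$ we can choose $l_i$ with
\[
0\le t_{l_i}-\tau-(i-1)(G+2)\le G .
\]
All points of the blocks $B_{l_i}$ satisfy $\tau\le\log q\le\tau+\sigma$ and $|\eta|\le5e^{-\tau}$. Put $k=l_1$ and $H=10e^\sigma$.

\textbf{Claim 2:} Choose one point from each $B_{l_i}$. Then $D$ of the chosen points lie on an absolutely irreducible conic through the origin. In the coordinates $z_k$, this conic has an integer equation $F=0$ with $\|F\|\le H^{15}$.

By Claim 1, there is a set $S$ of $D$ chosen points for which $q\eta$ is within $\rho$ of the same $\zeta$. For any six points of $S$, the determinant of the monomials of degree at most $2$ in $(q,p)$ is an integer. The affine change of variables $x=e^{-\tau}q$, $y=e^\tau\eta$ has determinant $-1$, so it preserves the absolute value of this integer. After replacing the column $xy$ by $xy-\zeta$, we bound it by
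\[
720\cdot125\,e^{3\sigma}\rho\le\exp(20-2D^2G)<1 .
\]
So the evaluation matrix of $S$ has rank at most $5$. Lemma \ref{cramer} gives a non-zero integer polynomial $F$ of degree at most $2$ vanishing on $z_k(S)$, with $\|F\|\le720H^{12}\le H^{15}$. Since (b) fails, its zero set contains the origin.

If $F$ were a product of complex linear factors, some line would contain at least $D/2\ge2$ points of $S$. Take two of them, $(q,p)$ and $(q',p')$, with $q<q'$. They belong to different blocks, so $q'>e^2q/4$ and $q'-q>q'/3$. Hence
\[
|qp'-q'p|=|\gamma(q'-q)+q'\eta-q\eta'|\ge q'\big(|\gamma|/3-10e^{-T}\big)>0 .
\]
The line would miss the origin, which gives (b). This proves Claim 2.

Apply Claim 2 once to obtain $F_1$. An irreducible conic cannot contain three collinear points, so every $B_{l_i}$ has a point off this conic. Apply Claim 2 to these points to obtain $F_2$, which is not proportional to $F_1$.

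The resultant of $F_1$ and $F_2$ with respect to the second variable is a non-zero integer polynomial, with coefficients at most $24(3H^{15})^4\le H^{64}$ in absolute value. Both $F_i$ vanish at $-o_k$, so the non-zero integer $-\lfloor\gamma q_k\rfloor$ is a root of the resultant. Since $\log H\le4D^2G\le T/(25D^4)$, we get
\[
|\gamma|e^T-1\le H^{64}\le e^{T/100}.
\]
This is false for large $T$.
\end{proof}

\section{Proof of Theorem \ref{thmupper}}

\textbf{Case 1:} $q_{k+1}\ge L(q_k)q_k$ for infinitely many $k$.

For such a large $k$, let $L=L(q_k)$ and apply Lemma \ref{line} with $N=\lfloor L/2\rfloor$. By \eqref{error}, the resulting point $w$ satisfies
\[
q|\eta|\le\tfrac32(N+1)\le L,\qquad \log g(w)\le\log N+\frac{\log(|\gamma|q_k+1)}{N}\ll\frac{t_k}{L}.
\]
Also $q_k\le q\le q_k^2$, so $L\le L(q)\le2L$. Thus $w$ has the required properties.

\textbf{Case 2:} $q_{k+1}<L(q_k)q_k$ for all large $k$.

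Then $t_{k+1}-t_k\le\log t_k$ for large $k$. For large $T$, put
\[
D=\lfloor L(e^T)\rfloor,\qquad R=100D^4\log(2T).
\]
We have $D^2R\le100T^{6/7}\log(2T)\le T$, and $[T,T+R]$ is $D$-regular. Proposition \ref{regular} gives a point with $q|\eta|\le18$, $T\le\log q\le2T$ and
\[
\log g(w)\ll\frac TD\ll\frac{\log q}{L(q)} .
\]
Letting $T\to\infty$ finishes the proof. \qed

\section{Proof of Theorem \ref{thmdich}(i)}

A short interval may contain many of the $t_k$ and yet have no regular subinterval. We show that alternative (a) of Lemma \ref{det} then holds. Let $H(\cdot)$ denote the absolute multiplicative height. We need the quantitative form of Roth's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Ev}}]\label{roth}
Let $\beta$ be a real algebraic number of degree at most $d$, and let $0<\nu\le1$. The number of rationals $\xi$ with
\[
|\beta-\xi|\le H(\xi)^{-2-\nu},\qquad H(\xi)\ge\max(H(\beta),2)
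\]
is bounded in terms of $d$ and $\nu$ only.
\end{theorem}

\begin{proposition}\label{porous}
For every integer $D\ge4$ there is $r(D)$ with the following property. If a closed interval $I$ contains at least $r(D)$ of the numbers $t_k$, $k\ge1$, and $W(I)$ lies on a curve of degree at most $D$, then $I$ has a $D$-regular subinterval.
\end{proposition}

\begin{proof}
Let $\varepsilon=1/(100D^4)$ and $N=(D+1)(D+2)/2$. Let $J$ and $M$ be integers, both large in terms of $D$, and put $n=NJ$. Implied constants in this proof depend only on $D$.

\textbf{Claim 3:} If $r(D)$ is large enough, then $I$ contains $t_k$ and $t_{l_0},\dots,t_{l_n}$, the latter all on one side of $t_k$, such that the distances $d_j=|t_{l_j}-t_k|$ satisfy $d_0\ge1$ and $d_{j+1}\ge Md_j$.

Taking every fourth $t_l$ in $I$ gives a $1$-separated set $E_0$. Repeatedly divide the convex hull into $2M$ equal intervals and keep the fullest one. This gives $E_0\supset\dots\supset E_{2n}$ with $\operatorname{diam}E_{i+1}\le\operatorname{diam}E_i/(2M)$ and $\#E_{2n}\ge2$. Take $t_k\in E_{2n}$. Each $E_i$ has a point whose distance from $t_k$ lies between $\frac12\operatorname{diam}E_i$ and $\operatorname{diam}E_i$. At least $n+1$ of these points are on the same side of $t_k$. This proves Claim 3.

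Put $\omega=\delta_k/\delta_{k-1}$ if the chosen side is the right, and $\omega=q_{k-1}/q_k$ if it is the left. In both cases $|\omega|\le1$. We first show that $\omega$ is very close to an algebraic number of small height.

Let $V_j$ be the space of polynomials of degree at most $D$ vanishing on $B_{l_0}\cup\dots\cup B_{l_j}$. These spaces decrease, and their dimensions lie between $1$ and $N$. So $V_j=V_{j+J}$ for some $j$, and we shift the labels so that $j=0$. By Lemma \ref{cramer} and \eqref{frame}, there is a non-zero integer polynomial $F$ of degree at most $D$ that vanishes on $z_k(B_{l_J})$ and has $\log\|F\|\ll d_0$. Put $d=d_{J-1}$ and $l=l_J$.

If $l>k$, then any $w\in B_l$ satisfies
\[
z_k(w)=-q(\delta_k,\delta_{k-1})+O(1),\qquad q|\delta_{k-1}|\ge e^d/2 .
\]
If $l<k$, choose $w\in B_l$ with $|\eta|\ge|\delta_l|$. This is possible because the three values of $\eta$ form a progression with difference $\delta_l$. Since $l+1\le l_{J-1}$, we have
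\[
z_k(w)=\eta(q_k,q_{k-1})+O(1),\qquad q_k|\eta|\ge e^d/2 .
\]
In either case, after exchanging the variables if necessary, $F$ has a zero $(x,y)$ with $|x|\gg e^d$ and $y=\omega x+O(1)$.

Let $F^*$ be the homogeneous part of $F$ of top degree, and let $f(Y)=F^*(1,Y)$. Then $f$ is a non-zero integer polynomial, and since $d\ge Md_0$,
\[
|f(y/x)|\le O(\|F\|e^{-d})\le e^{-2d/3}.
\]
So $f$ has a complex root within $e^{-2d/(3D)}$ of $y/x$. The real part $\beta$ of this root satisfies
\begin{equation}\label{beta}
\deg\beta\le D^2,\qquad\log H(\beta)\ll d_0,\qquad|\beta-\omega|\le e^{-d/(2D)} .
\end{equation}

\textbf{Claim 4:} Let $s<s'$ be the distances from $t_k$ to two consecutive terms of the sequence $(t_m)$ on the chosen side, with $s$ large. Then there is a rational $\xi$ with $H(\xi)\asymp e^s$ and $|\omega-\xi|\ll e^{-s-s'}$.

We use $X_k(v_m)=q_k\delta_m-q_m\delta_k$ and \eqref{cf}. On the right, write $s=t_m-t_k$ and take $(a,b)=(X_k(v_m),X_{k-1}(v_m))$. Then
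\[
|b|\asymp e^s,\qquad|a-\omega b|=|\delta_m/\delta_{k-1}|\ll e^{-s'} .
\]
On the left, write $s=t_k-t_m$ and take $(a,b)=(X_{k-1}(v_{m-1}),X_k(v_{m-1}))$. Then
\[
|b|\asymp e^s,\qquad|a-\omega b|=q_{m-1}/q_k=e^{-s'} .
\]
In both cases $a$ and $b$ are coprime, so $\xi=a/b$ proves Claim 4.

Suppose now that $I$ has no $D$-regular subinterval, and let $1\le i\le J-2$. The points on the chosen side at distance between $d_i$ and $2d_i$ from $t_k$ form a subinterval of $I$ of length $d_i\ge M\ge1/\varepsilon$. It must contain an interval of length $\varepsilon d_i$ free of the $t_m$. Hence there are consecutive distances with
\[
d_i\le s\le2d_i,\qquad s'\ge(1+\varepsilon/2)s .
\]
Let $\xi_i$ be given by Claim 4. As $d\ge Md_i\geq Ms/2$, \eqref{beta} gives, for large $M$,
\[
|\beta-\xi_i|\le H(\xi_i)^{-2-\varepsilon/4},\qquad H(\xi_i)\ge\max(H(\beta),2).
\]
The $J-2$ numbers $\xi_i$ have different heights. For large $J$ this contradicts Theorem \ref{roth}.
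\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmdich}(i)]
\textbf{Case 1:} $t_{k+1}/t_k$ is unbounded.

For $w\in B_{k+1}$ we have $|u_k(w)|\le9$. For large $k$, therefore, $X_k(w)$ is a non-zero multiple of $g(w)$, and $g(w)\le|\gamma|q_k+9$. Since $q(w)\ge q_{k+1}$, we obtain $\theta(\alpha,\gamma,18)=0$.

\textbf{Case 2:} $t_{k+1}/t_k$ is bounded.

Since \eqref{type} fails, for every large $r$ there are infinitely many $k$ with $t_{k+r}<2t_k$. Fix $D\ge4$ and take $r\ge D^2r(D)$. For such a large $k$, divide $[t_k,2t_k]$ into $D^2$ equal intervals. One of them, $I=[T,T+R]$, contains at least $r(D)$ of the $t_l$, and $1\le R\le T/D^2$.

By Proposition \ref{porous}, either Lemma \ref{det}(a) applies to $I$, or Proposition \ref{regular} applies to a subinterval of $I$. In both cases some $w\in W(I)$ has $\log g(w)\ll(\log q)/D$. Thus $\theta(\alpha,\gamma,18)\ll1/D$, and $D$ is arbitrary.
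\end{proof}

\section{Proof of Theorem \ref{thmdich}(ii)}

We prove a more precise statement. Write $m(i,j)=(|i|+1)(|j|+1)$.

\begin{theorem}\label{thmlower}
Let $\alpha$ satisfy \eqref{type}. There is $c>0$ with the following property. If $\psi:[1,\infty)\to[0,1]$ is non-increasing and
\[
\sum_{(i,j)\in\Z^2}\psi(m(i,j))\le1,
\]
then uncountably many $\gamma$ satisfy $\theta(\alpha,\gamma,L)\ge c\,\psi(400L)$ for all $L\ge18$.
\end{theorem}

At most $4M(1+\log M)$ pairs have $m(i,j)\le M$. For the first assertion of Theorem \ref{thmdich}(ii), take $M=400L$, and let $\psi$ equal $1/(4M(1+\log M))$ on $[1,M]$ and vanish beyond $M$. For the second, let $\psi(x)$ be a small multiple of $x^{-2}$.

We will choose integers $b_l$ with $0\le b_l\le a_{l+1}$ and
\begin{equation}\label{digits}
\tfrac13a_{l+1}\le b_l\le\tfrac23a_{l+1}\qquad\text{whenever }a_{l+1}\ge100 .
\end{equation}
Set
\[
\gamma=\sum_{l\ge1}b_l\delta_l,\qquad S_k=\sum_{1\le l<k}b_lv_l .
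\]
The next lemma locates all the large solutions for such a $\gamma$.

\begin{lemma}\label{star}
Let $L\ge1$. Every solution $w$ of \eqref{main} with $q$ large has the form
\[
w=S_k+\Phi_k^{-1}(i,j),\qquad\text{where } m(i,j)\le400L\text{ and } q\le10Lq_k .
\]
\end{lemma}

\begin{proof}
The identities $a_{l+1}q_l=q_{l+1}-q_{l-1}$ and $a_{l+1}|\delta_l|=|\delta_{l-1}|-|\delta_{l+1}|$ give
\begin{equation}\label{tail}
0\le q(S_k)\le2q_k,\qquad|\eta(S_k)|\le\sum_{l\ge k}a_{l+1}|\delta_l|\le2|\delta_{k-1}|\le\frac2{q_k}.
\end{equation}
Thus $|u_k(S_k)|\le4$ and $|u_{k-1}(S_k)|\le4$. Moreover,
\[
u_k(S_k)=-b_kq_k\delta_k+q_k\eta(S_{k+1})-q(S_k)\delta_k .
\]
Put $a=a_{k+1}$. The last two terms contribute at most $4/a$, and $1/(a+2)<q_k|\delta_k|<1/a$. If $a\ge100$, then \eqref{digits} gives $1/4\le|u_k(S_k)|\le3/4$. The values of $u_k$ on $\Z^2$ differ by integers, so
\begin{equation}\label{quarter}
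|u_k(w)|\ge\tfrac14\qquad\text{for all }w\in\Z^2,\text{ if }a_{k+1}\ge100 .
\end{equation}

Given a solution $w$, choose $n$ with $q_n\le q/\sqrt L<q_{n+1}$. Put $x=q/q_n$, $y=q/q_{n+1}$ and $\mu=\max(L/x,y)\le\sqrt L$. By \eqref{u},
\[
|u_{n-1}(w)|\le2x,\qquad|u_n(w)|\le2\mu,\qquad|u_{n+1}(w)|\le2L/y .
\]
We have $\mu\ge1/10$. This follows from \eqref{quarter} if $a_{n+1}\ge100$, and from $\mu^2\ge Lq_n/q_{n+1}$ otherwise.

Take $k=n$ if $\mu=L/x$, and $k=n+1$ if not. Then $q\le10Lq_k$. One of $|u_k(w)|$, $|u_{k-1}(w)|$ is at most $2\mu$, and the other is at most $2L/\mu$. So $(i,j)=\Phi_k(w-S_k)$ satisfies
\[
m(i,j)\le(2\mu+5)(2L/\mu+5)\le52\mu\cdot7L/\mu\le400L.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmlower}]
Put $\kappa=(2^{1/r}-1)/2$ and $c=\kappa/(4r^{2r+1})$. Call an index $l$ \emph{long} if $t_{l+1}\ge2^{1/r}t_l$. By \eqref{type}, any $r$ consecutive large indices include a long one, and $t_k$ grows exponentially in $k$. For large long $l$ we have $a_{l+1}>12q_l^\kappa$.

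Let $k_0$ be large. For $k\ge k_0$, let $k'<k''$ be the two largest long indices below $k$, so that $k'\ge k-2r$. The integer $\Delta_k=\det(v_{k'},v_{k''})$ satisfies $0<|\Delta_k|\le q_k$. It therefore has at most $2t_k$ prime factors.

For each $k\ge k_0$ in turn, and each $(i,j)$ with $m(i,j)\le k$, choose a prime that is at most $t_k^2$, does not divide $\Delta_k$, and has not been chosen before. This is possible by Chebyshev's estimate, because at most $2t_k+4k^3$ primes are excluded. Let $g_{k,i,j}$ be the least positive power of this prime with
\[
g_{k,i,j}\ge q_k^{c\psi(m(i,j))},
\]
and let $P_k=\prod_{i,j}g_{k,i,j}$. The numbers $P_k$ are pairwise coprime, and
\[
P_k\le q_k^c\,t_k^{8k^2}\le q_k^{2c}.
\]
We will arrange that
\begin{equation}\label{cong}
S_k\equiv-\Phi_k^{-1}(i,j)\pmod{g_{k,i,j}}\qquad(k\ge k_0,\ m(i,j)\le k).
\end{equation}
By the Chinese remainder theorem, this prescribes the vector $S_k$ modulo $P_k$.

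Call $l$ \emph{free} if it equals $k'$ or $k''$ for some $k\ge k_0$. For all other $l$, put $b_l=\lfloor a_{l+1}/2\rfloor$. Since $\Delta_k$ is invertible modulo $P_k$, the condition on $S_k$ amounts to one congruence for $b_{k'}$ and one for $b_{k''}$, both modulo $P_k$. The required residues depend only on the non-free digits and on the free digits of index less than $k'$.

Choose the free digits in increasing order of index. The congruences imposed on $b_l$ come from indices $l<k\le l+2r$, and their residues are known when $b_l$ is chosen. Their moduli are pairwise coprime, with product at most
\[
q_{l+2r}^{4rc}\le q_l^{\kappa}<a_{l+1}/12 .
\]
So they have a common solution in each of the intervals
\[
[\tfrac13a_{l+1},\tfrac5{12}a_{l+1}]\qquad\text{and}\qquad[\tfrac7{12}a_{l+1},\tfrac23a_{l+1}].
\]
Choose one of these intervals and take the least solution in it. This gives \eqref{digits} and \eqref{cong}.

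If two sequences of choices first differ at $l$, then by \eqref{tail} the resulting values of $\gamma$ differ by at least $(a_{l+1}/6-2)|\delta_l|>0$. Hence we obtain uncountably many $\gamma$.

Finally, fix $L$ and let $w$ be a solution of \eqref{main} with $q$ large. The index $k$ in Lemma \ref{star} tends to infinity with $q$, so we may assume $k\ge\max(k_0,400L)$. By \eqref{cong}, $g_{k,i,j}$ divides both coordinates of $w$. Therefore
\[
g(w)\ge\Big(\frac{q}{10L}\Big)^{c\psi(400L)},
\]
which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thmvojta}}

Since $\theta\le1$, we may assume that $L$ is large. By Theorem \ref{thmdich}(i), we may also assume that the partial quotients of $\alpha$ are unbounded. Fix an infinite set $K$ of indices along which $a_k\to\infty$ and $\epsilon=(-1)^{k-1}$ is constant. Let
\[
S=\{(i,-\epsilon j)\in\Z^2:\ 2\le j\le i,\ 6ij\le L\}.
\]
Then $\#S\gg L\log L$. Let $F$ be given by (V) for this set. It depends only on $L$ and $\epsilon$.

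From \eqref{cf} and \eqref{u}, for $k\in K$,
\[
\epsilon q=q_{k-1}u_k-q_ku_{k-1},\qquad\epsilon\eta=\delta_{k-1}u_k-\delta_ku_{k-1}.
\]
If $z_k(w)=(i,-\epsilon j)\in S$, then $|u_k|\le i$ and $j-1\le-\epsilon u_{k-1}\le j+1$. For large $k\in K$, this gives
\[
q_k/2\le q\le2jq_k,\qquad|\eta|\le3i/q_k .
\]
So $w$ solves \eqref{main}, and $g(w)=\gcd(o_k+z_k(w))$.

Call $\gamma$ exceptional if $\theta(\alpha,\gamma,L)>4/\#S$. An exceptional $\gamma$ is non-zero, and (V) forces
\[
F(\lfloor\gamma q_k\rfloor,\lfloor\gamma q_{k-1}\rfloor)=0\qquad\text{for all large }k\in K.
\]
For large $|x|$, the real zero set of $F$ consists of at most $2\deg F$ graphs, each over a positive or negative half-line. By Puiseux's theorem, each graph is either $y=0$ or satisfies $y\sim b|x|^\lambda$ for some $b\ne0$ and some $\lambda$.

Suppose there are more than $2\deg F$ exceptional numbers. Then two of them, $\gamma\ne\gamma'$, give points on the same graph for infinitely many $k\in K$. They have the same sign, and along these $k$,
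\[
\gamma q_{k-1}\sim b|\gamma q_k|^\lambda,\qquad\gamma'q_{k-1}\sim b|\gamma'q_k|^\lambda .
\]
Here $\lambda\ne1$, because $q_{k-1}/q_k\to0$. Dividing the two relations gives $\gamma/\gamma'=(\gamma/\gamma')^\lambda$, so $\gamma=\gamma'$. This contradiction shows that there are at most $2\deg F$ exceptions. \qed

\end{document}
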